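# A short proof that the Tutte embedding of tree-weighted planar maps converges to Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holden proved that tree-weighted Boltzmann disks converge under the Tutte embedding to the $\sqrt2$-quantum disk, and that random walk on them converges to Brownian motion in the quenched sense. We give a short proof of the full theorem. A strong coupling of the encoding walk with Brownian motion is used only once, to bound Dirichlet energies from above. A zero–one law then identifies the limiting energy, and planar duality gives convergence of harmonic functions. No earlier result about random walks on planar maps or in random environments is used.

## 1. Introduction

Let $\ell=\lceil\sqrt n\rceil$. Consider rooted planar maps $M_n$ with a simple boundary of length $\ell$, decorated by a spanning tree with wired boundary. Give each decorated map the weight $16^{-\#\text{edges}}$. The random walk on $M_n$ jumps to a uniformly chosen adjacent vertex, so multiple edges count once. It stops at the boundary.

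Let $y_1,\dots,y_\ell$ be the boundary vertices, listed counterclockwise from the root edge. Let $\mathfrak v$ be a uniform interior vertex, with any convention if there is none. Let $\mathfrak p_j$ be the probability that the walk from $\mathfrak v$ stops in $\{y_1,\dots,y_j\}$. The *Tutte embedding* $\phi$ is the harmonic extension of $\phi(y_j)=e^{2\pi i\mathfrak p_j}$. Put
$$\mu_n=n^{-1}\sum_v\delta_{\phi(v)},\qquad \nu_n=n^{-1/2}\sum_j\delta_{\phi(y_j)}.$$

Let $\sigma^{v,n}$ be the conditional law of the embedded, linearly interpolated walk from $v$. Let $\sigma^z$ be the law of Brownian motion from $z$ stopped on $\partial\mathbb D$. Curves carry the uniform distance modulo reparametrization.

Let $(\mu,\nu)$ be the area and length measures of the unit boundary length $\sqrt2$-quantum disk. It is embedded in $\mathbb D$ with a $\mu$-sampled point at $0$ and a $\nu$-sampled point at $1$.

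**Theorem 1** (Holden [H]). *The weights are summable. Under the resulting probability measure, $(c\mu_n,\nu_n)\to(\mu,\nu)$ in law for a deterministic $c>0$, and*
$$\sup_v d_{\rm Prok}(\sigma^{v,n},\sigma^{\phi(v)})\to0\quad\text{in probability.}$$

**Previous work.** Gwynne, Miller and Sheffield proved the analogue for mated-CRT maps [GMS2], using their invariance principle for scale-free environments [GMS3]. Holden's proof of Theorem 1 has three main stages:

1. It extends a strong coupling to the $0$-quantum cone.
2. It builds two cell configurations and applies an extension of [GMS3].
3. It transfers the conclusion back to an i.i.d. encoding walk.

The first and third stages are hard because the coupling is not local. Holden and Yu [HY] build on this to treat other embeddings.

The preprint [O] proves a time-parametrized limit for tree-weighted *spheres*, with edges counted with multiplicity. It identifies local variational limits of the energy, and uses locality, triviality of field germs and planar duality. It relies on a companion theory of metric limits and contour reconstruction, and obtains its energy bounds from an indirect argument with flows. I know of no proof of Theorem 1 other than that in [H].

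**What is new.** The main new step is Proposition 3, an energy bound with no logarithmic loss. The coupling error is dominated *pathwise* by oscillations of the Brownian motion, with geometrically decreasing contributions from larger scales. Thus only a continuum quantity has to be estimated at Lebesgue-typical points, and non-locality of the coupling causes no difficulty. Given this bound, the limiting energy is identified by a variance estimate on time intervals. We need none of the three stages above, and neither [GMS3] nor the reconstruction theory used in [O].

**Borrowed ideas.** The dyadic coupling is that of [P], applied to one Poisson process per step direction as in [H]. Comparing edges with chains of SLE cells comes from [GHS], where it loses polylogarithmic factors. The weight $\mathrm{diam}^2/\mathrm{area}$ comes from [GMS1]. Variational limits combined with germ triviality appear in [O], and the $\Gamma$-convergence arguments are classical [DM]. The final passage from the walk to the embedding follows [GMS2, H].

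## 2. Background

Write $D=\mathbb D\setminus\{0\}$. For a path $X$ and a compact interval $J$, let $X[J]$ be $X|_J$ shifted in time and space to start at $0$. Write $s\sim_Lt$ if $L_s=L_t$ equals the infimum of $L$ between $s$ and $t$. Constants $c,C>0$ may change from line to line.

### 2.1 Continuum inputs

Let $\gamma=\sqrt2$ and let $h$ be a $\gamma$-quantum cone in the circle-average embedding. An independent imaginary-geometry field $h^{\rm IG}$ generates a whole-plane space-filling SLE$_8$ curve $\eta$ [MS]. Parametrize $\eta$ by the area measure $\mu_h$, with $\eta(0)=0$. Let $Z=(L,R)$ be its boundary length process, and put $\mathcal H=(h,h^{\rm IG})$. We write $\mathbb P_0$ for the same construction with a $0$-quantum cone.

We use the following published facts.

**(C1) Mating of trees** [DMS, Theorems 1.9 and 1.11, Proposition 4.13, §8.2].

- $L$ and $R$ are independent two-sided Brownian motions. We multiply area by a constant so that each has variance $2$ per unit time. This only affects $c$ in Theorem 1.
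- The curve $\eta$ is continuous, onto and proper. We have $\eta(s)=\eta(t)$ exactly when $s,t$ are joined by a finite chain of relations $\sim_L,\sim_R$.
- Each $\eta(J)$ is a closed Jordan domain. Its boundary has zero area, and its interior is not visited at times outside $J$.
- Map $\eta(J)$ conformally onto $\overline{\mathbb D}$, sending the points visited at the initial and middle times of $J$ to $1$ and $0$. The image $\eta^J$ of $\eta|_J$ is a.s. a measurable function of $Z[J]$.
- Rotating $\eta$ about $0$ preserves the law of $(\eta,Z)$. For both cones, multiplying areas by $b$ and lengths by $\sqrt b$ preserves the law up to a dilation of the plane.

**(C2) The disk** [AG, Theorems 1.1 and 1.2, §6]. Let $\eta:[0,A]\to\overline{\mathbb D}$ be an independent space-filling SLE$_8$ loop on the quantum disk, based at the marked boundary point and parametrized by area.

- Its length process is the Brownian quadrant excursion from $(1,0)$ to $(0,0)$. Thus $A$ has density proportional to $a^{-3}e^{-1/(4a)}$. Given $A$, the process $L$ is a first-passage bridge and $R$ is an independent excursion.
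- Times related by $\sim_L$ or $\sim_R$ have the same image.
- If $L_t=\min_{[0,t]}L$, then $\eta(t)$ is the point at quantum length $1-L_t$ along the boundary from the marked point.
- On $\{J\subset(0,A)\}$, the curve $\eta^J$ is the same function of $Z[J]$ as in (C1).

**(C3) Locality** [MS], [GMS1, §2]. For open $U$, the restriction $\mathcal H|_U$ determines the segments of $\eta$ contained in $U$, their parametrizations up to time shift, and the increments of $Z$ along them. The rule commutes with translations.

**(C4) Estimates.**

1. There is $q\in(0,1)$ such that, for each $\rho<1$, with probability $1-O(\varepsilon^c)$ every segment of $\eta$ of duration at most $\varepsilon$ meeting $B(0,\rho)$ has diameter at most $\varepsilon^q$ [GMS1, Lemma 2.7].
2. For fixed $z$, the maximal segment of $\eta$ through $z$ inside $B(z,s)$ covers $B(z,\varepsilon s)$ with probability $1-O(\varepsilon^c)$ [HS, Proposition 6.2].
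3. Under $\mathbb P_0$, let $H=\eta([\theta-1,\theta])$ with $\theta$ independent and uniform on $[0,1]$. Then $\operatorname{diam}(H)^2/\operatorname{area}(H)$ has all moments [GMS2, Theorem 4.1].

We also need two standard consequences.

**(C5) Comparison of fields.** Suppose $\overline B(z,r)$ lies in a fixed compact subset of $D$. Then the law of $\mathcal H(z+\cdot)|_{B(0,r)}$ and the $\mathbb P_0$-law of $\mathcal H|_{B(0,r)}$ are equivalent, and both densities are bounded in $L^2$.

Indeed, on $\mathbb D$ the $0$-cone field is centered Gaussian with the translation-invariant covariance $-\log|x-y|$. The $\gamma$-cone adds $-\gamma\log|\cdot|$, so the Cameron–Martin theorem applies. Moreover, the germ $\bigcap_r\sigma(\mathcal H|_{B(0,r)})$ is $\mathbb P_0$-trivial. This is the usual zero–one law for free fields, which holds because a point has zero capacity.

**(C6) Covering time.** We have $\mathbb P[\mathbb D\not\subset\eta([-b^2,b^2])]=O(b^{-c})$.

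By scaling, this is the probability that $B(0,\mathfrak R)\not\subset\eta([-b,b])$. Here $-\log\mathfrak R$ is the time at which a Brownian motion with fixed negative drift hits $-\gamma^{-1}\log b$. Outside an event of probability $O(b^{-c})$, we have $\mathfrak R\le b^{-c}$ and $\mu_h(\mathbb D)\le b$, the latter because $\mu_h(\mathbb D)$ has a finite moment of positive order. Now apply (C4.2) in $\mathbb D$.

### 2.2 The Mullin encoding

For real $n\ge2$, let $\mathcal Z=(\mathcal L,\mathcal R)$ be the two-sided walk on $\mathbb Z^2$ that takes each of its four steps at rate $n$. Put $Z^n=n^{-1/2}\mathcal Z$. This walk encodes a locally finite map of the plane with finite faces [Mu, S]:

- Vertices are the classes of times under $\sim_{\mathcal L}$, and faces are the classes under $\sim_{\mathcal R}$. A vertex and a face are incident when these sets of times intersect.
- Edges are matched pairs consisting of an up-jump and a down-jump of one coordinate. Every edge incident to a vertex or face $x$ has a jump time in $\overline x$.

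We say that a vertex or face $x$ is *located* at $p(x)=\eta(\min x)$. Let $m(e)$ be the number of edges with the same endpoints as $e$. For functions $u$ on vertices and $w$ on faces, define
$$\mathcal E_n(u)=\sum_e m(e)^{-1}\,du(e)^2,\qquad \mathcal E_n^*(w)=\sum_e m(e)\,dw(e)^2 .$$
Here $du(e)$ is the difference along $e$ and $dw(e)$ is the difference across it. The form $\mathcal E_n$ is the energy of the walk in Theorem 1.

Call a vertex $x$ *$J$-inner* if $\overline x\subset J$ and every jump at a time in $\overline x$ is matched within $J$. Call a face $J$-inner if all its vertices are. The increments $Z^n[J]$ determine the $J$-inner vertices and faces, and the energy of any function supported on them.

**Lemma 2.** *Suppose $Z^n\to Z$ locally uniformly.*

*(a) If a vertex or face $x_n$ contains a time $t_n\to t$, then the sets $x_n$ are uniformly bounded and $\eta(x_n)$ shrinks to $\eta(t)$. Hence incident vertices and faces are located at distance $o(1)$, uniformly on compact sets. Those located in a compact subset of $\operatorname{int}\eta(J)$ are eventually $J$-inner.*

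*(b) Let $K$ be a compact subset of a connected open set $U$. For large $n$, any two vertices located in $K$ are joined by a path located in $U$, and any two faces by a dual path located in $U$. This also holds when $U$ is the exterior of a disc and $K\subset U$ is closed in $\mathbb C$.*

*Proof.* (a) The sets $x_n$ are bounded because $L$ and $R$ are unbounded below in both time directions. Their limit points are related to $t$ by $\sim_L$ or $\sim_R$. The rest follows from (C1).

(b) By compactness and chaining, it suffices to join two vertices or faces with times $s_n\to s$ and $t_n\to t$, where $\eta(s)=\eta(t)$, by a path of vanishing diameter. A primal path can be replaced by a nearby dual path by going around its vertices, and conversely. By (C1) and symmetry, we may therefore assume that $s\sim_Lt$ and that we are joining vertices.

Use the path in the tree encoded by $\mathcal L$. Each of its vertices contains a time between $s_n$ and $t_n$ at which $\mathcal L\le\max(\mathcal L_{s_n},\mathcal L_{t_n})$. All limit points of such times are $\sim_L$-related to $s$, as required.

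For the last assertion, vertices and faces at large times are joined to those at a fixed large time by following the time order. This path stays far away because $\eta$ is proper. ∎

## 3. The energy bound

**Proposition 3.** *One can couple $Z^n$ with $\mathcal H$, conditionally independently given $Z$, so that $Z^n\to Z$ locally uniformly in probability and the following holds. For each compact $K\subset D$ there are variables $\Lambda_{n,K}\in[0,\infty]$, bounded in probability as $n\to\infty$, such that for all smooth $f$ supported in $K$,*
$$\mathcal E_n(f\circ p)+\mathcal E_n^*(f\circ p)\le\Lambda_{n,K}\,\|G_nf\|_{L^4}^2,\qquad G_nf(z)=\sup_{B(z,n^{-q/2})}|\nabla f|.$$

*Proof.* In this proof we multiply time by $n$ and lengths by $\sqrt n$, so each step has rate one. The word *duration* and the measure $\mu_h$ refer to the original units.

Let $\theta$ be independent and uniform on $[0,1]$. *Slot* $i$ is the interval $[\theta+i,\theta+i+1]$, and the *cell* $H_i$ is its image under $\eta$. A *chain* is a sequence of cells in which consecutive cells intersect.

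**Step 1: the coupling.** Write $L=Y^1-Y^2$ and $R=Y^3-Y^4$. Here $Y$ is a standard Brownian motion in $\mathbb R^4$, and $Y^1+Y^2$, $Y^3+Y^4$ are independent of $\mathcal H$. We build a Poisson process $\Pi^k$ from each $Y^k$ and set $\mathcal Z=(\Pi^1-\Pi^2,\Pi^3-\Pi^4)$.

Drop the index $k$, and write $Y(J)$ and $\Pi(J)$ for increments over $J$. Put
$$\Delta(J)=\Pi(J)-|J|-Y(J),\qquad \omega(J)=\operatorname{osc}(Y,J)^2/|J|.$$
Let $N$ be the power of two in $[n^2,2n^2)$, and let $J_0=[\theta-N,\theta+N]$. By the local central limit theorem, we can choose the Poisson variable $\Pi(J_0)$, using $Y(J_0)$ and independent randomness, so that $|\Delta(J_0)|\le1$ with probability $1-o(1)$.

Now bisect $J_0$ repeatedly. If $J$ has halves $J',J''$, put $X_J=(Y(J')-Y(J''))/\sqrt{|J|}$. These variables are independent standard normals, independent of $Y(J_0)$. Given $\Pi(J)=M$, Tusnády's lemma [P, Chapter 10] provides a $\mathrm{Binomial}(M,\frac12)$ variable $\Pi(J')$, a function of $X_J$, with
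$$\big|\Pi(J')-M/2-X_J\sqrt M/2\big|\le1+X_J^2/8 .$$
Continue down to slots, place the points uniformly in each slot, and sample $\Pi$ independently outside $J_0$. The result is a Poisson process.

We have
$$|\Delta(J')-\tfrac12\Delta(J)|\le\tfrac12|X_J|\,\big|\sqrt M-\sqrt{|J|}\big|+1+X_J^2/8,$$
and likewise for $J''$. Since $M-|J|=Y(J)+\Delta(J)$, considering which summand is larger gives
$$\big|\sqrt M-\sqrt{|J|}\big|\le\sqrt{2|\Delta(J)|}+2\sqrt{\omega(J)}.$$
Also $X_J^2\le4\omega(J)$. Therefore, pathwise,
$$|\Delta(J')|,\ |\Delta(J'')|\le\tfrac34|\Delta(J)|+C(1+\omega(J)).\tag{1}$$

**Step 2: good scales.** A *scale* is a power of two $T\ge T_0$, where $T_0$ is a large constant. Put $\lambda=\log T$. Let $W(i,T)$ be the union of the slots with index within $T$ of $i$.

Call $(i,T)$ *regular* if the following two conditions hold.

- (R1) We have $\omega(J)\le\lambda^2$ for each coordinate of $Y$ and each interval $J\subset W(i,T)$ made of slots.
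- (R2) For each interval $J\subset W(i,T)$, at most $\lambda^{10}$ slots contain a time $t\in J$ with $L_t\le\inf_JL+\lambda^4$. The same holds for $R$.

Call $(i,T)$ *deep* if no chain of at most $\lambda^{11}$ cells starting from $H_i$ meets $\partial\,\eta(W(i,T/2))$. Both properties depend only on $Y$ and $\eta$ on $W(i,T)$.

For fixed $i$, regularity fails with probability at most $CT^2e^{-c\lambda^2}$. For (R1) this is a Gaussian bound. Suppose (R1) holds and (R2) fails for $L$. Then, starting from some slot endpoint where it has value $y$, the process $L$ visits $[y-2\lambda^4,y+2\lambda^4]$ in at least $\lambda^{10}-1$ slots before going below this interval. After each visit it has probability at least $c$ of going below within time $\lambda^8$. The strong Markov property gives the bound.

Let $T_1$ be the largest scale at most $\sqrt n$. Let $\Omega_n$ be the event that all $(i,T)$ with $|i|\le N$ and $T_1\le T\le2N$ are regular. Then $\mathbb P[\Omega_n^c]$ decays faster than every power of $n$.

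Let $S_i$ be the least scale $S\le T_1$ such that $(i,T)$ is regular and deep for every scale $T\in[S,T_1]$. If there is none, put $S_i=2N$.

Work on $\Omega_n$, and assume $|\Delta(J_0)|\le1$ in all four coordinates. Take a slot $i$ in $J_0$ and a scale $T\in[S_i,2N]$. The $k$-th ancestor of a dyadic interval $J\subset W(i,T)$ lies in $W(i,\min(2^{k+2}T,2N))$. So (1) and (R1) give
$$|\Delta(J)|\le1+C\sum_{k\ge0}(3/4)^k(\lambda+k+2)^2\le C\lambda^2.$$
In particular, each slot of $W(i,T)\cap J_0$ contains at most $C\lambda^2$ jumps. Any interval of slots there is a union of $C\lambda$ dyadic intervals. Hence
$$\operatorname{osc}\big(\mathcal Z-Z,\;W(i,T)\cap J_0\big)\le C\lambda^3\le\lambda^4.\tag{2}$$
Taking $T=2N$ proves that $Z^n\to Z$.

**Step 3: routing edges through cells.** For a vertex $x$, let $J_x$ be the smallest closed interval containing it, and put
$$\hat x=\{t\in J_x:L_t\le\sup\nolimits_xL\}.$$
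For a face, use $R$ instead. The closed set $\hat x$ contains $\overline x$, and the endpoints of each of its gaps have the same image under $\eta$. Thus $\eta(\hat x)$ is connected.

For an edge $e$, let $K_e$ be the set of slots that meet $\hat x$ for some endpoint or adjacent face $x$ of $e$. The corresponding cells have connected union. We consider only edges with $K_e\subset J_0$.

Suppose $K_e\subset W(i,T)$, with $i$ and $T$ as in (2). Let $x$ be an endpoint of $e$, of height $k$. Then $\mathcal L\ge k$ in the interior of $J_x$, with equality on $x$. By (2), every $t\in\hat x$ satisfies
$$L_t\le\min_{J_x}L+\lambda^4,\qquad \mathcal L_t\le k+\lambda^4.\tag{3}$$
The analogous bounds hold for faces. By (R2) and the bound on jumps per slot,
$$|K_e|\le4\lambda^{10},\qquad \deg x\le C\lambda^{12},\qquad m(e)\le C\lambda^{12},\tag{4}$$
where $x$ is any endpoint or adjacent face of $e$.

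We claim that
$$i\in K_e\quad\Longrightarrow\quad K_e\subset W(i,S_i).\tag{5}$$
This is trivial if $S_i=2N$. Otherwise let $T\ge S_i$ be the least scale with $K_e\subset W(i,T)$. By (4), $|K_e|\le\log^{11}\min(T,T_1)$ for large $n$. Deepness at scale $\min(T,T_1)$ then gives $K_e\subset W(i,T/2)$. Minimality forces $T=S_i$.

Now fix $i$ and take $\lambda=\log S_i$. We count the vertices $x$, among the endpoints of the edges considered, for which $\hat x$ meets slot $i$. At most $C\lambda^2$ of them have an endpoint of $J_x$ in this slot. For each of the others, $J_x$ contains the slot, so $x$ is determined by its height. By (3) and (5), that height has at most $\lambda^4+1$ possible values. The same count applies to faces. By (4), at most $C\lambda^{16}$ edges have $i\in K_e$.

Consider the edges with an endpoint or adjacent face located in $K$. With probability $1-o(1)$, they all satisfy $K_e\subset J_0$, by Lemma 2(a). By (4) and (C4.1), we may also assume that the cells of each such $K_e$ have union of diameter less than $n^{-q/2}$. By Cauchy–Schwarz, the squared difference of $f\circ p$ along or across $e$ is at most
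$$|K_e|\sum_{i\in K_e}\operatorname{diam}(H_i)^2\,\inf_{H_i}(G_nf)^2 .$$
Multiply by $m(e)$ and sum over $e$. For a fixed compact neighbourhood $K'\subset D$ of $K$, we get
$$\mathcal E_n(f\circ p)+\mathcal E_n^*(f\circ p)\le C\int_{K'}\rho_n\,(G_nf)^2,\qquad 
\rho_n=(\log S_i)^{38}\,\frac{\operatorname{diam}(H_i)^2}{\operatorname{area}(H_i)}\ \text{ on }H_i.$$
It remains to bound $\|\rho_n\|_{L^2(K')}$ in probability. The discrete walk does not appear in $\rho_n$.

**Step 4: a Lebesgue-typical point.** Let $i(z)$ be the index of the cell containing $z$. Under $\mathbb P_0$, define slots, $Y$, $S_i$ and $\rho_n$ with the same independent auxiliary variables. By scaling, the $\mathbb P_0$-probability that $(i(0),T)$ is regular and deep does not depend on $n$. We claim that it is
$$1-O(T^{-c}).\tag{6}$$

To prove this, choose $n=T^{1+q/3}$ and put $s=T/n=T^{-q/3}$. Return to the $\gamma$-cone and take $z=1/2$. The following hold with probability $1-O(T^{-c})$.

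- By (C4.1), $\eta(W(i(z),T))\subset B(z,1/4)$, and all cells meeting this ball have diameter at most $n^{-q}\le s^3$.
- By (C6), $|i(z)|\le N$. Also $\Omega_n$ holds, so $(i(z),T)$ is regular.
- We have $\mu_h(B(z,s))<s/4$, since its mean is $O(s^2)$. Together with (C4.2), this gives $B(z,s^2)\subset\eta(W(i(z),T/2))$. Since $\lambda^{11}s^3<s^2$, the pair $(i(z),T)$ is deep.

Consider the event that $(i(z),T)$ is regular and deep and that its window is mapped into $B(z,1/4)$. By (C3), it depends only on the fields in that ball and on the auxiliary variables recentered at the time of $z$. These recentered variables keep their law and remain independent of the fields. So (C5) transfers the estimate to $\mathbb P_0$, proving (6).

By (6), all $\mathbb P_0$-moments of $\log S_{i(0)}$ are bounded uniformly in $n$. With (C4.3), this gives $\sup_n\mathbb E_0[\rho_n(0)^4]<\infty$.

Fix a small $r>0$, and let $F_z$ be the event $\eta(W(i(z),T_1))\subset B(z,r)$. By (C3) and (C5),
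$$\mathbb E[\rho_n(z)^2;F_z]\le C\,\mathbb E_0[\rho_n(0)^4]^{1/2}\le C\qquad(z\in K').$$
With probability $1-o(1)$, $F_z$ holds for all $z\in K'$. Integrating in $z$ completes the proof. ∎

## 4. The limiting energy

Fix any sequence $n\to\infty$. For each rational interval $J$, take a countable base of open balls $\mathcal B$ in $C(J)$, consistently under time shifts. Let $\xi_n(J,\mathcal B)\in[0,\infty]$ be the infimum of $\mathcal E_n(u)$ over the functions $u$ such that:

- $u$ is supported on $J$-inner vertices;
- as a function of time on $J$, $u$ is at uniform distance less than the radius of $\mathcal B$ from its center.

Define $\xi_n^*$ in the same way using faces. Both families are functions of $Z^n[J]$.

Pass to a subsequence along which $\mathcal H$, $\eta$, the curves $\eta^J$, $Z^n$, $\xi_n$, $\xi_n^*$ and countably many $\Lambda_{n,K}$ converge jointly in law. By Skorokhod representation, assume the convergence is almost sure. The curve defining $p$ now depends on $n$, but it converges locally uniformly, so Lemma 2 still applies. Denote the limits by $\xi$, $\xi^*$ and $\Lambda_K<\infty$.

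The pairs $(Z[J],\xi(J,\cdot))$ are independent for non-overlapping intervals, with laws depending only on $|J|$, because this is true before the limit. Also, $\xi$ is conditionally independent of $\mathcal H$ given $Z$. This property survives the limit because the law of $(\mathcal H,Z)$ is fixed, so conditional expectations given $Z$ can be approximated in $L^1$ by continuous functions of $Z$. Consequently:

**(I)** *Given $\mathcal H$, the families $\xi(J,\cdot)$ for non-overlapping $J$ are independent. The conditional law of each is a function of $|J|$ and $Z[J]$ only. The same holds for $\xi^*$.*

For $f\in C_c(D)$, write $u_n\to f$ if $\sup_x|u_n(x)-f(p(x))|\to0$. Whenever $\operatorname{supp}f\subset\operatorname{int}\eta(J)$, put
$$\mathcal E(f)=\sup\{\xi(J,\mathcal B):\mathcal B\ni f\circ\eta|_J\}.\tag{7}$$

If $u_n\to f$, we may replace $u_n$ by $\operatorname{sgn}(u_n)(|u_n|-\varepsilon_n)_+$ with suitable $\varepsilon_n\to0$. This does not increase its energy, and makes it vanish at vertices located outside $\operatorname{supp}f$. By Lemma 2(a),
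$$u_n\to f\quad\Longrightarrow\quad\liminf\mathcal E_n(u_n)\ge\mathcal E(f),\tag{8}$$
also along subsequences.

A diagonal argument in (7) gives a *recovery sequence*: functions $u_n\to f$ with $\mathcal E_n(u_n)\to\mathcal E(f)$. We always truncate it as above. Thus $\mathcal E$ does not depend on $J$, and $\sqrt{\mathcal E}$ is a lower semicontinuous seminorm with values in $[0,\infty]$.

Define $\mathcal E^*$ likewise. Proposition 3 gives
$$\mathcal E(f)+\mathcal E^*(f)\le\Lambda_K\|\nabla f\|_{L^4}^2\qquad\text{for smooth $f$ supported in }K.\tag{9}$$

**Proposition 4.** *There are constants $\kappa,\kappa^*\in[0,\infty)$ such that a.s., for all $f\in C_c(D)\cap H^1$,*
$$\mathcal E(f)=\kappa\int|\nabla f|^2,\qquad \mathcal E^*(f)=\kappa^*\int|\nabla f|^2 .$$

*Proof.* We treat $\mathcal E$. The dual proof is identical.

**Step 1: a conductivity matrix.** Let $g_n$ be a recovery sequence for a smooth function, and let $w_n\to0$ have bounded energy. Applying (8) to $g_n+tw_n$, for small $t$ of both signs, gives
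$$\mathcal E_n(g_n,w_n)\to0.\tag{10}$$

Fix an open set $U\Subset D$. Take recovery sequences $F_n=(F_n^1,F_n^2)$ for smooth functions that agree with the two coordinates near $\overline U$. Place the matrix $m(e)^{-1}dF_n(e)\,dF_n(e)^{\mathsf T}$ at the location of an endpoint of each edge $e$. These matrix-valued measures have bounded mass. Let $\Gamma$ be a subsequential limit.

For $f\in C_c^\infty(U)$, put $f_n=f(F_n)$ at vertices located in $U$, and $f_n=0$ elsewhere. Then $f_n\to f$, and Taylor's formula gives $\mathcal E_n(f_n)\to\int\nabla f\cdot d\Gamma\,\nabla f$.

For $w_n$ as above, Taylor's formula, the discrete product rule and (10) give
$$\mathcal E_n(f_n,w_n)=\sum_{k=1}^2\mathcal E_n\big(F_n^k,(\partial_kf)_n\,w_n\big)+o(1)\to0 .$$
Choose $w_n$ so that $f_n+w_n$ is a recovery sequence for $f$. Expanding its energy shows that $\mathcal E(f)\ge\lim\mathcal E_n(f_n)$. Together with (8),
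$$\mathcal E(f)=\int\nabla f\cdot d\Gamma\,\nabla f .$$
In particular, for $v\in\mathbb R^2$,
$$\mathcal E(f\cos(v\cdot z))+\mathcal E(f\sin(v\cdot z))-\mathcal E(f)=\int f^2\,v\cdot d\Gamma\,v .\tag{11}$$

Divide by $|v|^2$, let $|v|\to\infty$, and use (9). This gives $\int f^2\,d(\operatorname{tr}\Gamma)\le C\Lambda_K\|f^2\|_{L^2}$ for $K\supset U$. Hence $d\Gamma=\Sigma(z)\,dz$ for a symmetric matrix field $\Sigma$.

By (11), $\Sigma$ does not depend on the choices made, and so is defined a.e. on $D$. By (7) and (11), its restriction to $\eta(J)$ is a measurable function of $\xi(J,\cdot)$ and $\eta|_J$. This function commutes with translations and rotations of the curve.

**Step 2: $\Sigma$ is a local function of the fields.** Fix a bounded continuous function $\psi$ on matrices. When $\eta(J)\subset D$, put $X_J=\int_{\eta(J)}\psi(\Sigma)$. This is a function of $\xi(J,\cdot)$ and $\eta[J]$. By (I), these variables are conditionally independent for non-overlapping $J$, and
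$$\mathbb E[X_J\mid\mathcal H]=\Psi_{|J|}(Z[J],\eta[J])$$
for deterministic functions $\Psi_{|J|}$.

Fix a disc $B\Subset D$. Let $d_j$ be the largest diameter of a segment of $\eta$ of duration $1/j$ that meets $B$. Then $d_j\to0$.

Sum $X_J$ over the intervals of the grid $s+j^{-1}\mathbb Z$ with $\eta(J)\subset B$. The sum differs from $\int_B\psi(\Sigma)$ by at most $C\min(d_j,1)$. Its conditional variance is at most
$$C\sum_J\operatorname{area}(\eta(J))^2\le C\min(d_j,1)^2.$$
So its conditional mean is within $C\,\mathbb E\min(d_j,1)$ of $\int_B\psi(\Sigma)$ in $L^1$.

This estimate holds for every fixed real $s$. Indeed, we may add that grid to our countable family and take a further subsequence, which changes neither the law of $(\mathcal H,\Sigma)$ nor $\Psi_{1/j}$. Averaging over $s\in[0,1]$, with $J_t=[t,t+1/j]$, gives
$$j\int_{\mathbb R}\mathbf 1_{\{\eta(J_t)\subset B\}}\,\Psi_{1/j}(Z[J_t],\eta[J_t])\,dt\ \longrightarrow\ \int_B\psi(\Sigma)\quad\text{in }L^1.\tag{12}$$

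**Step 3: the zero–one law.** Take $B=B(z,r)$. The left side of (12) does not depend on the time origin. By (C3), it is a function of $\mathcal H(z+\cdot)|_{B(0,r)}$, and this function is the same for every $z$. By the equivalence of laws in (C5), there is a single measurable function $\Phi_r$ such that, for each admissible $z$,
$$\int_{B(z,r)}\psi(\Sigma)=\Phi_r\big(\mathcal H(z+\cdot)|_{B(0,r)}\big)\quad\text{a.s.}$$

The variable $\limsup_k k^2\Phi_{1/k}/\pi$ is germ-measurable, so it is $\mathbb P_0$-a.s. constant. By (C5), Fubini and Lebesgue differentiation, $\psi(\Sigma)$ a.s. equals this constant a.e. Varying $\psi$ shows that $\Sigma$ is a deterministic constant matrix.

By (C1) and conditional independence, rotating $\eta$ preserves the law of $(\eta,\xi)$. Therefore $\Sigma=\kappa\,\mathrm{Id}$, which proves the proposition for smooth $f$.

For $f\in C_c(D)\cap H^1$, mollification and lower semicontinuity give $\mathcal E(f)\le\kappa\int|\nabla f|^2$. Apply this bound to $f$ minus its mollification. The triangle inequality for $\sqrt{\mathcal E}$ then gives equality. ∎

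## 5. Harmonic functions and the random walk

Fix a realization of the convergent subsequence from Section 4. Write $\mathcal E_n(u;B)$ for the energy of the edges with both endpoints located in $B$.

**Lemma 5.** *Let $\overline B(z,R)\subset D$ and $0<r\le R/100$. For large $n$ and every function $u$ on vertices, there is a cycle $\mathcal C$ located in $B(z,R)$ that meets every path from $B(z,r)$ to the complement of $B(z,R)$ and satisfies*
$$\operatorname{osc}(u,\mathcal C)^2\le\frac{C\,\mathcal E_n(u;B(z,R))}{\log(R/r)}.$$
*The constant $C$ depends only on $\kappa^*$.*

*Proof.* Take a smooth function equal to $1$ on $B(z,4r)$ and supported in $B(z,R/4)$, with Dirichlet integral at most $C/\log(R/r)$. Let $w_n$ be a dual recovery sequence for it.

Fix $s\in(\frac13,\frac23)$. By Lemma 2(b), the faces located in $B(z,2r)$ belong to one dual component $P$ of $\{w_n>s\}$. Likewise, the faces located outside $B(z,R/2)$ belong to one component $O$ of the complement of $P$.

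Both $O$ and its finite complement are connected. By planar duality, the edges between them form a cycle $\mathcal C_s$, located in $B(z,R)$. A path as in the statement contains a vertex incident to faces of both sets, so it meets $\mathcal C_s$.

Across every edge of $\mathcal C_s$, the function $w_n$ crosses the level $s$. Therefore
$$\int_{1/3}^{2/3}\operatorname{osc}(u,\mathcal C_s)\,ds\le\sum_{e\text{ in }B(z,R)}|du(e)|\,|dw_n(e)|\le\mathcal E_n(u;B(z,R))^{1/2}\,\mathcal E_n^*(w_n)^{1/2}.$$
Some $s$ gives the required cycle. ∎

It follows that $\kappa>0$. Otherwise, a recovery sequence for a function equal to the first coordinate near $\overline B(z,2R)\subset D$ would have energy tending to $0$. Its oscillation on $\mathcal C$ would then tend to $0$. But by Lemma 2(b), $\mathcal C$ meets paths that closely follow the two segments from $z\pm r/2$ to $z\pm2R$. So the oscillation is at least $r/2$, a contradiction.

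**Lemma 6.** *Let discs $B_n$ converge to a disc $B\Subset D$. Let $g_n$ be a recovery sequence for $g\in C_c^\infty(D)$. Let $u_n$ be harmonic at vertices located in $B_n$ and equal to $g_n$ elsewhere. Then $u_n\to u$, where $u$ is continuous, harmonic in $B$, and equal to $g$ outside $B$.*

*Proof.* The $u_n$ are uniformly bounded, and $\mathcal E_n(u_n)\le\mathcal E_n(g_n)\le C$. If $\overline B(z,R)\subset B$, Lemma 5 and the maximum principle give
$$\operatorname{osc}(u_n,B(z,r))^2\le C\,\mathcal E_n(u_n;B(z,R))/\log(R/r).\tag{13}$$

If $z\in\partial B$, the cycle of Lemma 5 meets a path following the outward normal, and so contains a vertex outside $B_n$. The values of $u_n$ in $B(z,r)$ are averages of its values on this cycle and of values of $g_n$ in $B(z,R)$. Thus, in $B(z,r)$,
$$|u_n-g(z)|\le CR+C(\log(R/r))^{-1/2}+o(1).$$

By Arzelà–Ascoli, every subsequence has a further subsequence along which $u_n\to u$, with $u$ continuous and equal to $g$ outside $B$. We may also assume that the energy measures of $u_n$ converge to a finite measure $\Theta$.

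For $z$ in a compact subset of $B$ and small $y$, (13) gives
$$|u(z+y)-u(z)|^2\le C\,\Theta(\overline B(z,200|y|)).$$
The integral of the right side in $z$ is $O(|y|^2)$. Hence $u\in H^1_{\rm loc}(B)$.

Let $f\in C_c^\infty(B)$, with recovery sequence $f_n$. Choose $\chi\in C_c^\infty(B)$ equal to $2$ near $\operatorname{supp}f$, with recovery sequence $\chi_n$. The functions $w_n=\min(\chi_n,1)u_n$ have bounded energy and converge to $w=\min(\chi,1)u\in C_c(D)\cap H^1$.

By harmonicity, $\mathcal E_n(f_n,w_n)=\mathcal E_n(f_n,u_n)=0$ for large $n$. So (8) and Proposition 4 give, for every real $t$,
$$\kappa\int|\nabla(f+tw)|^2\le\kappa\int|\nabla f|^2+Ct^2.$$
Since $\kappa>0$, this forces $\int\nabla f\cdot\nabla u=0$. Thus $u$ is harmonic in $B$, which identifies the limit. ∎

We now state the conclusion using only the increments on an interval $I$. Take a vertex that meets $I$, and run the walk from it until the first vertex that is not $I$-inner. Draw each vertex $x$ at $\eta^I(\min(x\cap I))$. Take the Prokhorov distance between the law of this curve and that of Brownian motion from the same point, stopped on $\partial\mathbb D$.

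The supremum of this distance over starting vertices is a function
$$\operatorname{Err}(Z^n[I],Z[I]).$$

**Proposition 7.** *For every compact interval $I$ there are couplings of $Z^n[I]$ and $Z[I]$ under which both $\|Z^n[I]-Z[I]\|_\infty$ and $\operatorname{Err}(Z^n[I],Z[I])$ tend to $0$ in probability.*

*Proof.* First take $I=[b,2b]$ with $b>0$ rational. Work along our subsequence, on the event $\eta(I)\subset D$. Fix a neighbourhood $V\Subset D$ of $\eta(I)$, and starting vertices whose locations converge to some $z\in\eta(I)$.

For small $\delta$, record the walk each time it has moved distance $\delta$ from the last recorded point. By Lemma 6 and the strong Markov property, the recorded sequence converges in law to its Brownian counterpart, up to leaving $V$. Between records, both paths stay within $\delta+o(1)$ of the last recorded point. Letting $\delta\to0$ slowly, we can couple the paths to be uniformly close after a time change, up to leaving $V$.

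By Lemma 2(a), the walk is stopped at distance $o(1)$ from $\partial\eta(I)$, and stays within $o(1)$ of $\eta(I)$ until then. Brownian motion enters the exterior of a Jordan curve immediately after hitting it, because it makes arbitrarily small loops around the hitting point. So the stopped paths are also close.

The uniformizing map is continuous on $\eta(I)$. By conformal invariance, and since the starting sequence was arbitrary, $\operatorname{Err}\to0$.

The original sequence $n\to\infty$ was also arbitrary. Hence, in the coupling of Proposition 3,
$$\limsup_n\mathbb P[\operatorname{Err}>\varepsilon]\le\mathbb P[\eta([b,2b])\not\subset D]\qquad(\varepsilon>0).$$
The right side tends to $0$ with $b$, since $\eta$ a.s. visits $0$ only at time $0$. Brownian scaling and a time shift carry this coupling to any prescribed interval, changing $n$ by a constant factor. Letting $b\to0$ slowly proves the proposition. ∎

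## 6. Proof of Theorem 1

**The encoding walk.** Remove the root edge from the wired tree and apply Mullin's bijection. The tour has $\ell-1$ forced steps outside the boundary and two forced steps across the root edge. Deleting them gives a bijection between decorated disks with $k$ edges and walks in $\mathbb N_0^2$ from $(\ell-1,0)$ to $(0,0)$ with $2k-\ell-1$ steps. The rules of §2.2 still apply. The boundary vertices, in order, are the classes on which $\mathcal L$ equals its running minimum.

Start the rate-$n$ walk at $(\ell-1,0)$. Condition it to leave $\mathbb N_0^2$ by the step from $(0,0)$ to $(0,-1)$, and call the exit time $A_n$. Each admissible path has probability proportional to $4^{-\text{length}}$, hence to $16^{-k}$. So the weights are summable and this walk encodes $M_n$. Let $\widetilde Z^n$ be the walk divided by $\sqrt n$.

Let $P_t$ be the transition kernel of one coordinate, and let $Q_t$ be the kernel killed at $-1$. The reflection principle gives
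$$Q_t(x,0)=P_t(x)-P_t(x+2)=\frac{x+1}{nt}P_t(x+1).$$
The density of $A_n$ is proportional to $Q_a(\ell-1,0)Q_a(0,0)$. By the local central limit theorem, $n^{5/2}$ times this expression converges locally uniformly to a multiple of $a^{-3}e^{-1/(4a)}$.

No mass escapes to $0$ or $\infty$. Indeed, $Q_a(0,0)\le C(na)^{-3/2}$, and $nQ_a(\ell-1,0)\,da$ is a first-passage law whose negative second moment stays bounded.

Given $A_n$, the coordinates are an independent first-passage bridge and excursion. The classical invariance principles for these [K, CC] give $(\widetilde Z^n,A_n)\to(\widetilde Z,A)$, the process of (C2). Assume the convergence is almost sure.

From now on, $\eta$ is the disk curve encoded by $\widetilde Z$. Normalize it by $\eta(0)=1$ and $\eta(UA)=0$, where $U$ is independent and uniform on $[0,1]$. This is the embedding in Theorem 1. Extend $\eta$ constantly after $A$, and put $p(v)=\eta(\min v)$. As in Lemma 2(a), the image under $\eta$ of each vertex and each face has diameter $o(1)$, uniformly.

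**Transfer of Proposition 7.** Fix $I=[s,t]$ with $s>0$, and restrict to the event that $A_n$ lies in a fixed compact subset of $(t,\infty)$. Given $A_n=a$, consider a coordinate started at $x\in\{0,\ell-1\}$. The density of its increments on $I$ with respect to the unconditioned law is at most
$$\frac{\big(\sum_yQ_s(x,y)\big)\,\sup_yQ_{a-t}(y,0)}{Q_a(x,0)}\le C.$$
Indeed, the supremum is $O(n^{-1})$. For $x=\ell-1$, the denominator has order $n^{-1}$. For $x=0$, it has order $n^{-3/2}$ and the sum is $O(n^{-1/2})$.

Given $\widetilde Z^n[I]$, sample a continuous path $Z_n'$ from the conditional law in Proposition 7. The density bound shows that $\operatorname{Err}(\widetilde Z^n[I],Z_n')\to0$ and $Z_n'\to\widetilde Z[I]$ in probability. It also shows that the restricted laws of $Z_n'$ are bounded by $C$ times Wiener measure.

By Lusin's theorem, the map $Z[I]\mapsto\eta^I$ is uniformly continuous on compact sets of arbitrarily large Wiener measure. So the curves encoded by $Z'_n$ and $\widetilde Z[I]$ are uniformly close in probability. Therefore
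$$\operatorname{Err}(\widetilde Z^n[I],\widetilde Z[I])\to0\quad\text{in probability on }\{t<A\}.\tag{14}$$
It suffices to prove the theorem along a subsequence of any given subsequence. We may thus assume that (14) holds a.s. for all rational $I$.

**The walk up to the boundary.** Fix $\rho>0$ and take $\delta$ much smaller than $\rho$. Choose a rational interval $I\subset(0,A)$ with $\eta([0,A]\setminus I)\subset B(1,\delta)$.

Boundary vertices are never $I$-inner. Any other vertex that is not $I$-inner has an incident edge with a jump time outside $I$, so it is eventually located in $B(1,2\delta)$. Similarly, $\partial\eta(I)$ agrees with $\partial\mathbb D$ outside $\overline B(1,\delta)$.

Brownian motion started outside $B(1,\rho)$ hits $B(1,3\delta)$ before being stopped with probability tending to $0$ as $\delta\to0$, uniformly in its starting point. Hence (14) and (C2) show that the walk drawn by $p$ and stopped at the boundary converges to stopped Brownian motion, uniformly over starting locations outside $B(1,\rho)$.

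A walk started inside $B(1,\rho)$ either stops there or leaves it at a point of $B(1,2\rho)$. From that point, the convergence just proved applies. So its whole path has small diameter with high probability when $\rho$ is small and $n$ is large. The same is true for Brownian motion. Letting $\rho\to0$ gives
$$\sup_v d_{\rm Prok}\big(\text{law of the walk from $v$ drawn by }p,\ \sigma^{p(v)}\big)\to0.\tag{15}$$

**The measures.** Our conditioning has probability at least $n^{-C}$. By Poisson large deviations, the up-jumps of $\mathcal L$ therefore still obey the law of large numbers on bounded time intervals. They correspond to the interior vertices, and there are only $\ell$ other vertices. Hence
$$n^{-1}\sum_v\delta_{p(v)}\to\eta_*(\mathrm{Leb}|_{[0,A]})=\mu.\tag{16}$$
Choose $\mathfrak v$ as the $U$-quantile of the interior vertices in time order. It is uniform, and $p(\mathfrak v)\to0$.

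Let $\beta:[0,1]\to\partial\mathbb D$ parametrize the boundary counterclockwise from $1$ by $\nu$-length. Choose the orientation of the SLE loop to match the tour. By (C2) and uniform convergence of the encoding walk,
$$\max_j|p(y_j)-\beta(j/\ell)|\to0.\tag{17}$$
In particular, $n^{-1/2}\sum_j\delta_{p(y_j)}\to\nu$.

**The Tutte embedding.** Write $\beta(x)=e^{2\pi iF(x)}$, where $F$ is an increasing homeomorphism of $[0,1]$. Let $j^*$ be the index at which the walk from $\mathfrak v$ stops. By (15) and (17), $F(j^*/\ell)$ converges in law to the uniform distribution. Thus $\max_j|\mathfrak p_j-F(j/\ell)|\to0$, and so $\max_j|\phi(y_j)-p(y_j)|\to0$.

For any vertex $v$, let $X$ be the endpoint of the walk from $v$. By harmonicity, (15), and optional stopping for Brownian motion,
$$\phi(v)=\mathbb E_v[\phi(X)]=\mathbb E_v[p(X)]+o(1)=p(v)+o(1),$$
uniformly in $v$. We may therefore replace $p$ by $\phi$ in (15)–(17), since $z\mapsto\sigma^z$ is uniformly continuous on $\overline{\mathbb D}$. Undoing the normalization of area in (C1) gives the constant $c$. This proves Theorem 1. ∎

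**Remark.** Replacing $m(e)$ by $1$ throughout proves the same theorem when edges are counted with multiplicity, both in the walk and in the embedding.
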